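# Self-dual codes from small covers: minimum distance and arbitrary involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lü and Yu identified the self-dual code of a small cover with a face code of its orbit polytope. They conjectured that its minimum distance is the size of the smallest generating face. We disprove this in every odd dimension $n\ge5$. The two quantities can differ by an exponential factor, and the distance can exceed the Reed–Muller value by an exponential factor. We also extend their classification theorem from regular to arbitrary involutions, and prove their self-duality conjecture in all even dimensions and for all facet codes.

## 1. Known and new results

Let $P$ be a simple $n$-polytope with vertex set $V$. We identify a face with its vertex set, and a subset of $V$ with a vector in $\mathbb F_2^V$. The *face code* $\mathfrak B_k(P)$ is spanned by the faces of codimension $k$.

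Call $P$ *even* if its facets can be colored with $n$ colors so that intersecting facets have different colors. The facets of any one color then partition $V$. Faces and products of even polytopes are even.

An *m-involution* of a closed manifold $M$ is an involution with exactly $\dim H^*(M;\mathbb F_2)$ fixed points. In odd dimensions it determines a self-dual binary code [Pu, KP]. An involution of a small cover is *regular* if it belongs to the acting group $\mathbb Z_2^n$.

### Previous results

Chen, Lü and Yu [CLY] proved that a small cover over $P$ has a regular m-involution if and only if its characteristic function takes exactly $n$ values. Such a small cover exists exactly when $P$ is even. For $n=2k+1$, its self-dual code is $\mathfrak B_k(P)$.

For an even $(2k+1)$-polytope, let $d(P)$ be the minimum distance of this code. Let $\mu(P)$ be the least number of vertices of a $(k+1)$-face, so that $d(P)\le\mu(P)$.

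- For $n=3$, one has $d=\mu=4$ [CLY, Proposition 7.1]. Problem 1 of [CLY] asks for $d$ in general, and the authors conjecture there that $d=\mu$.
- The face codes of Coxeter permutohedra are the Coxeter codes of Coble and Barg [CB]. The self-dual ones have $d=\mu=2^{k+1}$. Barg, Gashi and Xu [BGX] recently proved that the distance of every Coxeter code is the size of its smallest generating face.
- It is conjectured in [CLY, §6] that, for any simple $n$-polytope with $n\ge3$, the code $\mathfrak B_k(P)$ is self-dual only if $P$ is even and $n=2k+1$. This is proved there for $n\le5$, and follows from their results when $2k\ge n-2$.

### New results

**Theorem A.** Let $k\ge1$, and let $a,b$ be integers with $0\le a\le b\le (k+3)/5$. There is an even $(2k+1)$-polytope $P$ with
$$d(P)=2^{k+1}(3/2)^a,\qquad \mu(P)=2^{k+1}(3/2)^b .$$

Thus $d=\mu$ fails in every odd dimension $n\ge5$, and the theorem of [BGX] does not extend to even polytopes. Taking $a=b$ maximal gives $d\ge48^{n/10}$, compared with $\sqrt2\cdot32^{n/10}$ for Coxeter codes.

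The key step is to construct even 5-polytopes with no cubical 3-face. Our two examples both have $\mu=12$. Their codes have parameters $[4968,2484,8]$ and $[5832,2916,12]$.

**Theorem B.** An $n$-dimensional small cover admits a continuous m-involution, regular or not, if and only if its characteristic function takes exactly $n$ values.

**Theorem C.** Let $P$ be any simple $n$-polytope with $n\ge3$, and suppose that $\mathfrak B_k(P)$ is self-dual. Then $n$ is odd. If $k=1$, then $n=3$.

Section 6 also determines the lengths of all extremal doubly-even codes that come from even polytopes.

We do not settle the self-duality conjecture for odd $n\ge7$ and $2\le k\le(n-3)/2$. Nor do we determine the largest possible value of $d(P)$ in a given dimension $n\ge5$.

## 2. Face codes and flats

In this section $P$ is an even $n$-polytope with facet set $\mathcal F$. Let $D_j=D_j(P)=\mathfrak B_{n-j}(P)$ be the span of the $j$-faces. Let $d_j$ be its minimum distance, and let $\mu_j$ be the least number of vertices of a $j$-face.

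By [CLY, (2.5), Lemma 4.2 and Theorem 4.3],
$$D_0\supset D_1\supset\dots\supset D_n,\qquad D_j=\mathfrak B_{j-1}(P)^\perp\quad(1\le j\le n).$$

Regard each vertex as its facet-incidence vector in $\mathbb F_2^{\mathcal F}$. A squarefree monomial of degree $i$ restricts on $V$ to zero or to the indicator of a face of codimension $i$. Hence, for $W\subset V$,
$$W\in D_j\iff \sum_{v\in W}g(v)=0\ \text{ for every polynomial $g$ of degree less than } j. \tag{1}$$

A *$j$-flat of $P$* is a $j$-dimensional affine subspace of $\mathbb F_2^{\mathcal F}$ contained in $V$. By (1), every $j$-flat belongs to $D_j$.

We use the following standard facts about Reed–Muller codes [MS, Chapters 13 and 15].

- The dual of $RM(j-1,n)$ is $RM(n-j,n)$.
- The code $RM(2,5)$ is doubly even of minimum weight 8, and its words of weight 8 are affine subspaces.
- Every nonzero word of $RM(1,5)$ contains an affine hyperplane.

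**Lemma 2.1.** Let $1\le j\le n$.

(a) We have $d_j\ge2d_{j-1}$, and hence $d_j\ge2^j$.

(b) If $W\in D_j$ and $|W|<3d_{j-1}$, then $W$ lies in an affine subspace $L\cong\mathbb F_2^n$ of $\mathbb F_2^{\mathcal F}$ and is a word of $RM(n-j,n)$ on $L$.

*Proof.* If $W\in D_j$, then $W\cap F\in D_{j-1}$ for every facet $F$, by (1). A nonempty $W\in D_j$ has even size, so it meets two different facets of some color. This proves (a), which is the usual bound for pin codes [VB].

In (b), $W$ meets at most two facets of each color. Choose two facets of each color, including all those that meet $W$. Let $L$ consist of the vectors with exactly one 1 in each chosen pair and zeros elsewhere. Then $W\subset L$, and (1) says that $W$ is orthogonal to $RM(j-1,n)$ on $L$. ∎

**Lemma 2.2.** Let $n=5$.

(a) If $P$ has no 3-flat, then $d_3\ge12$.

(b) If $P$ has no 4-flat, then $d_4\ge3d_3$ and $d_5\ge3d_4$.

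(c) If $\mu_3>8$, then $\mu_4\ge3\mu_3$ and $\mu_5\ge3\mu_4$.

*Proof.* Since $3d_2\ge12$, parts (a) and (b) follow from Lemma 2.1(b) and the facts above.

For (c), let $G$ be a face of dimension 4 or 5. If each color occurred on at most two facets of $G$, its 3-faces would have at most 8 vertices. So $G$ has three disjoint facets. ∎

The next lemma is the standard distance argument for generalized concatenated codes.

**Lemma 2.3.** For even polytopes $P$ and $P'$,
$$d_J(P\times P')=\min_{i+j=J}d_i(P)\,d_j(P'),$$
where $0\le i\le\dim P$ and $0\le j\le\dim P'$. The same formula holds for $\mu_J$.

*Proof.* Faces of a product are products of faces. This gives the formula for $\mu_J$, the identity
$$D_J(P\times P')=\sum_{i+j=J}D_i(P)\otimes D_j(P'),$$
and the inequality $\le$ for $d_J$.

View a nonzero word $w\in D_J(P\times P')$ as a matrix with columns in $\mathbb F_2^{V(P)}$. Take the largest $i\le J$ such that all columns lie in $D_i(P)$. If $i=J$, then $w$ has weight at least $d_J(P)=d_J(P)d_0(P')$.

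Otherwise, choose a linear functional that vanishes on $D_{i+1}(P)$ but not on every column. (Above the dimension we put $D_j=0$.) Applying it to the columns gives a nonzero word of
$$\sum_{i'\le i}D_{J-i'}(P')=D_{J-i}(P').$$
So at least $d_{J-i}(P')$ columns are nonzero, and each of them has weight at least $d_i(P)$. ∎

## 3. Three subdivisions of a 30-gon

Let $\Pi$ be a regular 30-gon with sides $s_i$ and corners $c_i=s_i\cap s_{i+1}$, for $i\in\mathbb Z/30$. For each of the triples
$$\{0,10,20\},\quad\{1,5,9\},\quad\{11,15,19\},\quad\{21,25,29\},$$
take the convex hull of the middle thirds of the three corresponding sides. This gives four disjoint hexagons, the *inner cells*. The twelve sides of $\Pi$ that they touch are *marked*. Their twelve edges that cross the interior of $\Pi$ are *chords*.

The chords cut $\Pi$ into the inner cells and nine further hexagons, the *outer cells*. Call this subdivision $\mathcal S_0$. It has 54 vertices, and each lies in exactly one outer cell. The adjacency graph of the 13 cells is a tree. Six outer cells, the *ears*, contain four consecutive corners each. The other three contain two corners each.

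Let $\mathcal S_+$ and $\mathcal S_-$ be the rotations of $\mathcal S_0$ by $+3$ and $-3$ sides. In the last column below, each set also stands for its translates by 10 and 20.

| Subdivision | Marked sides, mod 10 | Corners of the outer cells |
|---|---|---|
| $\mathcal S_0$ | $0,1,5,9$ | $\{1,2,3,4\},\ \{5,6,7,8\},\ \{0,9\}$ |
| $\mathcal S_+$ | $2,3,4,8$ | $\{4,5,6,7\},\ \{8,9,10,11\},\ \{3,12\}$ |
| $\mathcal S_-$ | $2,6,7,8$ | $\{8,9,10,11\},\ \{2,3,4,5\},\ \{7,16\}$ |

Give each outer cell $q$ of $\mathcal S_0$ a sign. Put $\varepsilon(q)=-$ for the three ears of type $\{5,6,7,8\}$, and $\varepsilon(q)=+$ for the other six outer cells. The table shows:

**(S1)** Every unmarked side of $\mathcal S_0$ lies in an ear $q$ and is marked in $\mathcal S_{\varepsilon(q)}$.

**(S2)** The corners in an outer cell $q$ of $\mathcal S_0$ lie in pairwise different cells of $\mathcal S_{\varepsilon(q)}$.

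For a vertex $p$ of a subdivision, let $\sigma(p)\in\mathbb F_2^{30}$ record the sides of $\Pi$ containing $p$. Let $[p]$ record both the sides and the cells containing $p$. The vector $[p]$ determines $p$.

Two distinct vertices $p_1,p_2$ are *twins* if they lie in exactly the same cells. Their *difference* is the nonzero vector $\sigma(p_1)+\sigma(p_2)$. Twins are either two corners in one outer cell or the two ends of a chord.

**Lemma 3.1.**

(a) In each of $\mathcal S_0,\mathcal S_+,\mathcal S_-$, and in the undivided polygon, no four distinct vectors $[p]$ sum to zero.

(b) The difference of twins of $\mathcal S_0$ lying in an outer cell $q$ is not a difference of twins of $\mathcal S_{\varepsilon(q)}$.

*Proof.* We use two observations.

(i) The only linear relation among the vectors $\sigma(c_i)=s_i+s_{i+1}$ involves all 30 of them.

(ii) For two vertices of one inner cell, the sum of the vectors $\sigma$ is zero or is $s_i+s_j$ with $i,j$ at cyclic distance at least 4. For two distinct corners, the sum has weight 4 or is $s_i+s_{i+2}$. So these two kinds of sum never coincide.

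(a) Suppose four distinct vectors $[p]$ sum to zero. Each inner cell then contains an even number of the four vertices. Four corners are excluded by (i). Two corners and two vertices of an inner cell are excluded by (ii).

If all four lie in one inner cell, the side and outer-cell coordinates force every edge of that hexagon to contain an even number of them. This is impossible.

Finally, suppose two lie in each of two inner cells. These cells touch disjoint sets of sides, so each pair lies on a single side, and hence in two different outer cells. Both pairs must use the same two outer cells. This gives a cycle in the adjacency tree, a contradiction.

(b) Two pairs of corners with equal differences coincide by (i), and this is excluded by (S2). A pair of corners and a chord have different differences by (ii). Two chords have different differences because $\mathcal S_0$ shares no marked side with $\mathcal S_+$ or $\mathcal S_-$. ∎

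## 4. Even 5-polytopes without cubical 3-faces

### Splitting a facet

Let $F$ be a facet of a simple polytope $P$, defined by an inequality $\ell\le0$. Let $g$ be an affine function that is nonzero at the vertices of $F$ and takes both signs there. For small $\eta>0$, consider
$$P\cap\{\ell+\eta g\le0\}.$$

The new hyperplane contains no vertex of $P$, so this polytope is simple. The vertices removed are exactly those of $F$ with $g>0$. Each is replaced by a nearby point on its unique edge outside $F$. There is also one new vertex on each edge of $F$ that crosses $g=0$.

Thus the new vertex–facet incidences are obtained by dividing $F$ into two facets along $g=0$. As $\eta\to0$, the vertices converge to those of this subdivision. We can therefore iterate the operation, taking the parameters sufficiently small. We label vertices and facets by their limiting positions.

Suppose $F=\Pi\times B$ for a polygon $B$, and let $\mathcal S$ be one of our three subdivisions. Twelve cuts, one for each chord, replace $F$ by the facets $q\times B$, where $q$ runs over the cells of $\mathcal S$. We call this *splitting $F$ by $\mathcal S$*. Every face of the resulting polytope is of one of two kinds:

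1. a product of a vertex, edge or cell of $\mathcal S$ with a face of $B$;
2. an old face not contained in $F$, which keeps its vertices and gains the new vertices on its edges.

### The construction

Let $\mathcal O$ be a set of outer cells of $\mathcal S_0$ containing all six ears. Start with $\Pi\times\Pi\times I$, where $I=[0,1]$.

- **Top.** Split the facet $\Pi\times\Pi\times\{1\}$ by $\mathcal S_0$ in the first factor. Then, for each $q\in\mathcal O$, split $q\times\Pi\times\{1\}$ by $\mathcal S_{\varepsilon(q)}$ in the second factor.
- **Bottom.** Split the facet $\Pi\times\Pi\times\{0\}$ by $\mathcal S_0$ in the second factor. Then, for each $q'\in\mathcal O$, split $\Pi\times q'\times\{0\}$ by $\mathcal S_{-\varepsilon(q')}$ in the first factor.

The facets split in the second steps are pairwise disjoint, so these splittings do not affect one another. The sign rule is the classical two-player hat-guessing strategy: the top handles equal signs and the bottom handles opposite signs.

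Call the resulting simple polytope $Q$. Write $Q_8$ when $\mathcal O$ consists of the six ears, and $Q_{12}$ when it consists of all nine outer cells.

The top vertices of $Q$ are the points $(p,p',1)$ described as follows. The point $p$ is a vertex of $\mathcal S_0$, say in the outer cell $q$. The point $p'$ is a vertex of $\mathcal S_{\varepsilon(q)}$ if $q\in\mathcal O$, and a corner otherwise. The bottom vertices are described symmetrically. Hence
$$|V(Q_8)|=2(36\cdot54+18\cdot30)=4968,\qquad |V(Q_{12})|=2\cdot54^2=5832.$$

**Proposition 4.1.** The polytope $Q$ is even, and $(\mu_0,\mu_1,\mu_2,\mu_3)=(1,2,4,12)$.

*Proof.* We use five colors $A_0,A_1,B_0,B_1,Z$, with subscripts modulo 2. Color $s_i\times\Pi\times I$ by $A_i$, and color $\Pi\times s_i\times I$ by $B_i$.

Every top or bottom facet is a product of two polygons, at most one of which is an inner cell. The three sides touched by an inner cell have indices of a common parity $e$. Color the facet $A_{e+1}$ if its first factor is such a cell, $B_{e+1}$ if its second factor is, and $Z$ otherwise.

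At a vertex $(p,p',z)$, the point $p$ lies either on two consecutive sides, or on one side and one inner cell. This accounts for one facet of each of the colors $A_0,A_1$. Likewise $p'$ accounts for $B_0,B_1$. The fifth facet has color $Z$. So $Q$ is even.

A 3-face created by a splitting is the product of an edge and a polygon with at least six sides, so it has at least 12 vertices. Later splittings either replace it by faces of the same kind or keep all its vertices.

The remaining 3-faces come from $\Pi\times c_i\times I$ and $c_i\times\Pi\times I$, which start with 60 vertices, and from the cubes $s\times s'\times I$. Each such cube gains at least four vertices:

- If $s$ is marked in $\mathcal S_0$, its top square is cut twice.
- If $s'$ is marked in $\mathcal S_0$, its bottom square is cut twice.
- Otherwise $s$ and $s'$ lie in ears $q$ and $q'$, and we use (S1). If $\varepsilon(q)=\varepsilon(q')$, then $s'$ is marked in $\mathcal S_{\varepsilon(q)}$, so the top square is cut twice. If the signs differ, then $s$ is marked in $\mathcal S_{-\varepsilon(q')}$, so the bottom square is cut twice.

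Thus $\mu_3\ge12$. Finally, $Q$ has a facet that is a product of two hexagons. This facet has faces with $1,2,4,12$ vertices in dimensions $0,1,2,3$, and Lemma 2.1(a) gives the remaining lower bounds. ∎

## 5. Proof of Theorem A

**Lemma 5.1.** A flat of $Q$ consisting of top vertices has at most four points. If it has four, it consists of two points over each of two vertices $p_1,p_2$ of $\mathcal S_0$. The symmetric statement holds for the bottom.

*Proof.* On top vertices, the map $(p,p',1)\mapsto[p]$ is the restriction of a linear map on $\mathbb F_2^{\mathcal F}$. Indeed, its side and inner-cell coordinates are facet coordinates. Its coordinate at an outer cell $q$ is the sum of the coordinates of the $Z$-colored facets in $q\times\Pi\times\{1\}$.

The image of a flat is therefore an affine subspace. By Lemma 3.1(a), it has at most two points.

Each fiber is again a flat. For fixed $p$, the vector $[p']$ is a list of facet coordinates, so Lemma 3.1(a) also shows that each fiber has at most two points. ∎

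**Proposition 5.2.** Neither $Q_8$ nor $Q_{12}$ has a 4-flat. Moreover, $d_3(Q_8)=8$ and $d_3(Q_{12})=12$.

*Proof.* The indicator of the top vertices is linear, being the sum of the coordinates of the $Z$-colored top facets. So a flat either lies on one level or splits into two parallel flats of half its size, one on each level. By Lemma 5.1, there is no 4-flat.

In $Q_8$, the outer cell $q$ containing $c_0$ and $c_9$ is not in $\mathcal O$. Consider the eight vertices
$$\{c_0,c_9\}\times\{c_0,c_9\}\times\{0,1\}.$$
The incidence vector of $(p,p',z)$ is $\sigma(p)\oplus\sigma(p')\oplus e_z$. Here $e_1$ and $e_0$ are the basis vectors of the facets $q\times\Pi\times\{1\}$ and $\Pi\times q\times\{0\}$. These eight vectors form a 3-flat, so $d_3(Q_8)=8$.

Now suppose that $Q_{12}$ has a 3-flat. By Lemma 5.1, it consists of a top 2-flat and a bottom 2-flat with a common direction space $U$. Top vertices lie on no bottom facet, and conversely. So all top and bottom coordinates vanish on $U$, and we may write
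$$U\subset\mathbb F_2^{30}\oplus\mathbb F_2^{30}.$$

In particular, the four top points lie on exactly the same top facets. The vertices $p_1,p_2$ of Lemma 5.1 are therefore twins of $\mathcal S_0$, say in the outer cell $q$ and with difference $x$. The two points over $p_1$ give twins of $\mathcal S_{\varepsilon(q)}$, say with difference $x'$. Thus
$$\operatorname{pr}_1U=\{0,x\},\qquad(0,x')\in U.$$

Symmetrically, the bottom gives a difference $y'$ of twins of $\mathcal S_0$ in an outer cell $q'$, and a difference $y$ of twins of $\mathcal S_{-\varepsilon(q')}$, with
$$\operatorname{pr}_2U=\{0,y'\},\qquad(y,0)\in U.$$

All four differences are nonzero, so $x=y$ and $x'=y'$. If $\varepsilon(q)=\varepsilon(q')$, then $x'=y'$ contradicts Lemma 3.1(b) for $q'$. Otherwise $x=y$ contradicts Lemma 3.1(b) for $q$.

So $Q_{12}$ has no 3-flat. Lemma 2.2(a) and Proposition 4.1 give $d_3(Q_{12})=12$. ∎

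*Proof of Theorem A.* If $b=0$, take the cube. Suppose $b\ge1$, and let $H$ be a hexagon. Lemmas 2.1 and 2.2 and Propositions 4.1 and 5.2 give the following sequences, indexed from $j=0$.

| Sequence $x_j$ | Values | $\gamma$ |
|---|---|---|
| $d_j(H),\ \mu_j(H)$ | $1,2,6$ | 1 |
| $d_j(Q_{12}),\ \mu_j(Q_{12}),\ \mu_j(Q_8)$ | $1,2,4,12,\ge36,\ge108$ | 2 |
| $d_j(Q_8)$ | $1,2,4,8,\ge24,\ge72$ | 3 |

In every row,
$$x_j\ge2^j(3/2)^{j-\gamma}. \tag{2}$$
Equality holds at $j=\gamma$, and in the middle row also at $j=3$.

Put $r=k+3-5b\ge0$ and
$$P=Q_{12}^{\,a+b-1}\times Q_8^{\,b-a}\times H^r.$$
This is an even polytope of dimension $5(2b-1)+2r=2k+1$.

For the sequences $d_j$, the values of $\gamma$ over all factors sum to
$$2(a+b-1)+3(b-a)+r=k+1-a.$$
Lemma 2.3 and (2) give $d_{k+1}(P)\ge2^{k+1}(3/2)^a$. To attain equality, take $j=3$ in $a$ of the factors $Q_{12}$, and $j=\gamma$ in every other factor.

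For the sequences $\mu_j$, the values of $\gamma$ sum to $2(2b-1)+r=k+1-b$. Hence $\mu_{k+1}(P)\ge2^{k+1}(3/2)^b$. To attain equality, take $j=3$ in $b$ of the $2b-1$ five-dimensional factors, and $j=\gamma$ in every other factor. ∎

## 6. Upper bounds and extremal codes

The growth in Theorem A cannot be more than exponential. The upper bound in (a) below is a case of Nikulin's averaging inequality [Ni].

**Proposition 6.1.** Let $P$ be an even $(2k+1)$-polytope with $k\ge1$.

(a) We have $2^{k+1}\le d(P)\le\mu(P)<\binom{2k+2}{k+1}$.

(b) If $P$ is not a combinatorial cube, then $\mu(P)\le|V|/(3\cdot2^{k-1})$.

*Proof.* (a) The lower bound is Lemma 2.1(a). The $(k+1)$-faces span a space of dimension $|V|/2$. They are linearly dependent, since the faces defined by any fixed set of $k$ colors sum to $V$. So there are more than $|V|/2$ of them. Each vertex lies in $\binom{2k+1}{k}$ of them, so their average size is less than $2\binom{2k+1}{k}=\binom{2k+2}{k+1}$.

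(b) We have $|V|\ge2^{2k+1}$. If every color occurs exactly twice, then every choice of one facet of each color is a vertex, and $P$ is a cube. Otherwise some facet has at most $|V|/3$ vertices. Every even polytope of positive dimension has a facet with at most half its vertices. Apply this $k-1$ more times. ∎

A doubly-even self-dual code of length $l$ is *extremal* if its distance is $4\lfloor l/24\rfloor+4$. It is shown in [CLY, §9] that extremal codes of lengths 24, 48 and 72 do not come from even polytopes.

**Corollary 6.2.** Some extremal doubly-even self-dual code of length $l$ comes from an even polytope if and only if $l\in\{8,16,32\}$.

*Proof.* An extremal code has $d>l/6$. If $k\ge2$, Proposition 6.1(b) forces $P$ to be a cube. Then $l/d=2^k<6$, so $k=2$ and $l=32$. If $k=1$, then $d=4$, so $l<24$. Since 8 divides $l$, we get $l=8$ or $l=16$. The 3-cube, the octagonal prism and the 5-cube realize the three lengths. ∎

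## 7. Proof of Theorem B

Sufficiency is [CLY, Theorem 3.2]. For necessity, let $\tau$ be an m-involution of a small cover $M$ over $P$, with characteristic function $\lambda$. Put $G=\langle\tau\rangle$, and take all cohomology with $\mathbb F_2$ coefficients.

By maximality, $H_G^*(M)\to H^*(M)$ is surjective, and
$$H_G^*(M)\longrightarrow H_G^*(M^G)=\mathbb F_2^{M^G}[t]$$
is injective [Br, Chapter VII, §1]. Lift $x\in H^1(M)$ to $\tilde x\in H^1_G(M)$. Its restriction to the fixed points is $ut$, with $u^2=u$. Hence $\tilde x^2=t\tilde x$. Since $t$ maps to zero in $H^*(M)$, we get $x^2=0$.

Choi, Jang and Yoon [CJY, Corollary 3.4] showed that the vanishing of these squares forces $\lambda$ to take exactly $n$ values. Here is a direct argument.

By [DJ], the facet classes $x_F\in H^1(M)$ satisfy
$$\sum_F\varphi(\lambda(F))\,x_F=0 \tag{3}$$
for every linear form $\varphi$ on $\mathbb Z_2^n$. A product of facet classes vanishes when the facets have empty intersection. The product over the $n$ facets at a vertex generates $H^n(M)$.

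Take an edge $F_1\cap\dots\cap F_{n-1}$ whose endpoints are cut out by facets $F$ and $F'$. Multiply (3) by $x_{F_1}\cdots x_{F_{n-1}}$. Since squares vanish, only the terms for $F$ and $F'$ survive. So $\varphi(\lambda(F))=\varphi(\lambda(F'))$ for every $\varphi$, and $\lambda(F)=\lambda(F')$.

Adjacent vertices therefore have the same set of $n$ values of $\lambda$. The graph of $P$ is connected, so $\lambda$ takes exactly $n$ values. ∎

## 8. Proof of Theorem C

Suppose that $C=\mathfrak B_k(P)$ is self-dual. Every face of codimension between $k$ and $2k$ is an intersection of two faces of codimension $k$, so it has an even number of vertices. In particular $2k<n$.

**The dimension is odd.** Suppose that $n$ is even. A face of codimension $2k+1$ then has odd dimension. Its graph is regular of odd degree, so it too has an even number of vertices.

A nonempty intersection of faces of codimensions $k$ and $k+1$ has codimension between $k+1$ and $2k+1$. Consequently
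$$\mathfrak B_{k+1}(P)\subset C^\perp=C.$$
It follows that $C$ is closed under intersection with any facet. Hence $C$ contains a single vertex. This is a word of odd weight, a contradiction.

**The case $k=1$.** The case $n=5$ is excluded by [CLY, Proposition 6.3(c)], so assume $n\ge7$. Let $P$ have $n+r$ facets.

All words of $C$ have even weight, so $V\in C^\perp=C$. Thus complements of facets lie in $C$. A vertex is the intersection of the complements of the $r$ facets that miss it. Any two words of $C$ have even intersection, so $r\ge3$.

Barnette's lower bound theorem ([Ba]; see also [Bø, §19]) states that $|V|\ge(n-1)r+2$. For $n\ge4$, equality holds only for polytopes obtained from a simplex by successively truncating vertices. On the other hand,
$$|V|=2\dim C\le2(n+r).$$
Together these give $(n-3)(r-2)\le4$. So $n=7$ and $r=3$, and equality holds in Barnette's bound. Then $P$ has a facet that is a simplex with seven vertices. This is again a word of odd weight, a contradiction. ∎
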